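# A short proof of the spin and hyperelliptic monodromy theorems for toric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crétois and Lang determined the monodromy group and the vanishing cycles of an ample linear system on a smooth toric surface in the hyperelliptic and spin cases. We give a short proof of their results in full. The group theory rests on one surgery lemma and the Birman exact sequence. The geometry uses one triangulation of the Newton polygon and two explicit nodal degenerations.

## 1. Introduction

Let $L$ be an ample line bundle on a smooth complete toric surface $X$, and let $C\in|L|$ be smooth of genus $g\ge1$. Let $\Gamma\le\mathrm{Mod}(C)$ be the monodromy group of the family of smooth members of $|L|$.

We call simple closed curves *circles*, usually take them up to isotopy, and write $T_a$ for the Dehn twist about $a$. A *vanishing cycle* is a nonseparating circle contracted in a degeneration of $C$ to an irreducible one-nodal member of $|L|$. Vanishing cycles are permuted by $\Gamma$, and their twists lie in $\Gamma$.

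**Theorem 1** (Crétois–Lang [CL2, Theorems 1–4]).

**(a)** *Suppose the image of $X\to|K_X\otimes L|^*$ has dimension 1. Then $C$ has a hyperelliptic involution $\iota$, and $\Gamma$ is the centraliser of $\iota$. The vanishing cycles are exactly the nonseparating circles invariant under $\iota$.*

**(b)** *Suppose the image has dimension 2, and the largest order $n$ of a root $\mathcal S$ of $K_X\otimes L$ is even. Let $q$ be the quadratic form of the spin structure $\mathcal S^{\otimes n/2}|_C$. Then $\Gamma$ maps onto the stabiliser of $q$ in $\mathrm{Sp}(H_1(C;\mathbb Z))$.*

**(c)** *If moreover $n=2$, then $\Gamma$ is the stabiliser of $q$ in $\mathrm{Mod}(C)$. The vanishing cycles are exactly the circles with $q=1$, that is, those whose tangent framing lifts to the spin structure.*

### Previous work

The proof of (b) and (c) in [CL2] has three layers.

1. [CL1] produces twists in $\Gamma$, using the space of simple Harnack curves and Mikhalkin's tropical approximation theorem.
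2. Salter's theory of networks [S] shows that these twists generate all admissible twists. For $n=2$ these are the twists about circles with $q=1$.
3. [CL2] shows that such twists generate the stabiliser of $q$. This uses generation theorems for the Torelli group, the level 2 congruence subgroup and the orthogonal group over $\mathbb F_2$.

Salter [S] and Calderon–Salter [CS] also determined $\Gamma$ for $n>2$, which we do not reprove. Other generating sets of the spin mapping class group are due to Hirose [Hi], Hamenstädt [Ha] and Bianchi [Bi]; these concern only the group theory. Banerjee–Salter [BS] treat all simply connected surfaces, under a stronger ampleness hypothesis.

### What is new

The statement is old and the proof is new. It uses no result from the papers just mentioned.

* Layers 2 and 3 are replaced by a criterion that is checked at a *single* circle with $q=0$ (Proposition 5). We need no generators of the Torelli group, of an arithmetic group or of an orthogonal group, and no star or $D_n$ relations.
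* Layer 1 is replaced by Lemmas 8 and 9, which concern one patchworked curve. We need neither the space of Harnack curves nor a tropical approximation theorem.
* The same lemmas give (a) without a classification of polygons, and the same criterion gives (b).

Several ideas are borrowed. Combining real ovals with multitwists, and propagating along rays, come from [CL1]. Pushing a disc along a network comes from [S], and winding numbers from [HJ]. Induction on the genus through circles with $q=0$ is used in [Ha]. Case 2 of Lemma 2 is Lickorish's surgery, whose spin version appears in [Bi] in the study of a related complex. The convexity argument in Lemma 8 is that of the conifold point [G].

### What is assumed

We use the following standard facts.

* From [FM]: the braid and chain relations, the Birman exact sequence, generation of $\mathrm{Mod}(T^2)$ by twists, and surjectivity of $\mathrm{Mod}\to\mathrm{Sp}$. For (a) only, we also use the Birman–Hilden theorem and the torsion-freeness of the Torelli group.
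* Square roots of $K_C$, spin structures and quadratic forms on $H_1(C;\mathbb F_2)$ correspond naturally [A, J].
* The bundle $L$ is very ample [F]. Hence its discriminant is irreducible, and if the discriminant is a hypersurface, its general member has exactly one singular point, a node [Vo, Ch. 2].
* The dictionary between toric surfaces and polygons [F], and patchworking for a unimodular triangulation [Vi, M]. Both are recalled in §3.

## 2. Recognising the spin mapping class group

Let $\Sigma$ be a closed oriented surface of genus $g$. Let $q:H_1(\Sigma;\mathbb F_2)\to\mathbb F_2$ satisfy $q(x+y)=q(x)+q(y)+\langle x,y\rangle$, and let $\mathrm{Mod}[q]$ be its stabiliser.

Two circles $a,b$ are *dual* if they can be drawn to cross exactly once. In that case
$$T_aT_b(a)=b.\tag{1}$$

A nonseparating circle is *odd* if it has $q=1$, and *even* if it has $q=0$. The formula $q(T_ax)=q(x)+\langle a,x\rangle(q(a)+1)$ has two consequences.

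* For nonseparating $a$, the power $T_a^k$ preserves $q$ if and only if $a$ is odd or $k$ is even.
* If $d$ is even and $c$ is dual to $d$, then $T_d^{\pm1}(c)$ is dual to $d$ and has the opposite parity to $c$.

Every one-holed torus contains an odd circle. It follows that *for $g\ge2$ every odd circle $a$ is dual to an even one*. Indeed, take $b$ dual to $a$. If $b$ is odd, band-sum it with an odd circle disjoint from $a\cup b$, along an arc missing $a$.

### 2.1. Surgery

**Lemma 2.** *Any two even circles $d,e$ are joined by a sequence of even circles in which consecutive terms are dual.*

*Proof.* Induct on the number $m$ of crossings of transverse representatives. The case $m=1$ is trivial.

We will form circles from arcs of $d$ and arcs of $e$. After a small push, such a circle meets $e$ at most once along each of its $e$-arcs, and once at each crossing interior to one of its $d$-arcs.

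*Case 1: $m=0$.* The complement of $d\cup e$ is either connected, or has two components, each adjacent to both circles. So some circle $x$ crosses each of $d,e$ once. The same holds for $T_d(x)$, and one of the two is even.

*Case 2: $m\ge2$, and some arc of $e\setminus d$ joins opposite sides of $d$.* Close this arc with either of the two arcs of $d$ between its endpoints. The resulting circles are dual to $d$ and their classes differ by $[d]$, so one of them is even. It meets $e$ at most $1+(m-2)$ times, and induction applies.

In the remaining cases every arc of $e\setminus d$ returns to the side of $d$ that it left, so $m$ is even.

*Case 3: $m=2$.* A neighbourhood $N$ of $d\cup e$ is a four-holed sphere. Its holes correspond to the four quadrants at a crossing $p$. Since $d$ is nonseparating, some component of $\Sigma\setminus N$ joins two quadrants on different sides of $d$. The same holds for $e$. If neither pair of quadrants is opposite, the two pairs overlap and together cover three quadrants. So in every case two opposite quadrants are joined.

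This gives a circle $x$ that meets $d\cup e$ only at $p$ and crosses both circles there. It is dual to $d$ and to $e$. One of the two smoothings of $x\cup d$ at $p$ avoids $e$ near $p$. This smoothing is $T_d^{\pm1}(x)$, and it crosses $e$ only at the other point of $d\cap e$. So it is also dual to both circles. One of $x$ and $T_d^{\pm1}(x)$ is even.

*Case 4: $m\ge4$.* Let $\alpha,\alpha'$ be consecutive arcs of $e\setminus d$. They are attached to opposite sides of $d$, so $d\cup\alpha\cup\alpha'$ has a planar neighbourhood. Hence $q$ is linear on $H_1(d\cup\alpha\cup\alpha';\mathbb F_2)\cong\mathbb F_2^3$. Its kernel contains $[d]$ and has dimension at least 2. So it contains two further classes $x$ and $x+[d]$. One of them, say $x$, is nonzero in $\Sigma$.

The class $x$ is represented by a circle of one of two kinds:

* $\alpha$, $\alpha'$ or $\alpha\cup\alpha'$, closed up by one arc of $d$;
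* $\alpha$ and $\alpha'$, joined by the two arcs of $d$ that run from their common endpoint to their other endpoints, and smoothed at the common endpoint so as to be connected.

This circle is even and meets $d$ at most twice. It meets $e$ at most $1+(m-2)$ times in the first case, and at most $2+(m-3)$ times in the second. Induction joins it to both $d$ and $e$. ∎

A *sided* circle is a circle with a chosen side.

**Corollary 3.** *Let $d$ be even. Suppose $G\le\mathrm{Mod}[q]$ contains $T_d^2$, and contains $T_c$ for every odd $c$ dual to $d$. Then $G$ is transitive on sided even circles.*

*Proof.* If $e$ is even and dual to $d$, then $c=T_d(e)$ is odd and dual to $d$, and $T_c(d)=e$ by (1). So the orbit $Gd$ is closed under passing to dual even circles. By Lemma 2 it contains all even circles. Finally, for any odd $c$ dual to $d$, the element $(T_cT_d^2)^2=(T_cT_d)^3$ reverses $d$ and so exchanges its sides. ∎

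### 2.2. Pushing a disc

Let $d$ be a sided nonseparating circle. Cut $\Sigma$ along $d$ to get $\Sigma_d$, and cap the chosen side with a disc $D$. The result $\Sigma'$ has genus $g-1$ and one boundary component. Let $U\Sigma'$ be its unit tangent bundle. The Birman exact sequence [FM, §4.2] is
$$\pi_1(U\Sigma')\to\mathrm{Mod}(\Sigma_d)\to\mathrm{Mod}(\Sigma')\to1 .$$
Regluing gives a map $\mathrm{Push}:\pi_1(U\Sigma')\to\mathrm{Mod}(\Sigma)$, whose image we call $\Pi(d)$. It has the following standard properties.

* The fibre class $\zeta$ is central and maps to $T_d^{\pm1}$.
* The tangent lift of a simple loop maps to $T_aT_{a'}^{-1}$, where $a,a'$ bound an annulus around the loop and $D$. Equivalently, $a,a',d$ bound a pair of pants on the chosen side of $d$.
* $\mathrm{Push}(f_*\gamma)=f\,\mathrm{Push}(\gamma)f^{-1}$ for $f$ supported away from $d$.

If $a,a',d$ are even and bound a pair of pants, call $T_aT_{a'}^{-1}T_d\in\Pi(d)$ a *pants map*. (These are the fundamental multitwists of [S].) A pants map preserves $q$, because $[a]+[a']+[d]=0$.

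**Lemma 4.** *In every genus, $\mathrm{Mod}[q]$ is generated by odd twists, squares of even twists, and pants maps.*

*Proof.* Let $G$ be the group they generate, and induct on $g$. If there is no even circle, then $\Sigma$ is a sphere or a torus all of whose nonseparating circles are odd, and the claim is clear.

Otherwise fix a sided even circle $d$, and let $f\in\mathrm{Mod}[q]$. By Corollary 3 we may assume that $f$ is the identity near $d$. Cap both boundary circles of $\Sigma_d$ to get a closed surface $\bar\Sigma$ of genus $g-1$. Since $q(d)=0$, the form $q$ descends to $H_1(\bar\Sigma;\mathbb F_2)=[d]^\perp/[d]$.

By induction, the class induced by $f$ on $\bar\Sigma$ is a product of generators. Isotoped off the two caps, these are generators for $\Sigma$. So we may assume that $f$ is trivial on $\bar\Sigma$.

Apply the Birman sequence to each cap. It shows that $f$ is a product of powers of $T_d$ and of pushes $T_aT_{a'}^{-1}$ of one cap along a nonseparating simple loop missing the other cap. Here $a$ and $a'$ have the same parity. So each push is either a product of odd twists, or a pants map times $T_d^{-1}$. All these factors commute with $T_d$, so $f\in GT_d^k$ for some $k$. Since $f$ preserves $q$, the exponent $k$ is even. ∎

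**Proposition 5 (the criterion).** *Let $g\ge2$ and $\Gamma\le\mathrm{Mod}[q]$. Suppose that one sided even circle $d$ satisfies:*

(i) $\Pi(d)\subset\Gamma\cdot\langle T_d\rangle$;

(ii) $T_d^2\in\Gamma$;

(iii) $T_c\in\Gamma$ *for some circle $c$ dual to $d$.*

*Then $\Gamma=\mathrm{Mod}[q]$, and $\Gamma$ is transitive on odd circles.*

*Proof.* The group $\Pi(d)$ is transitive on circles dual to $d$. Indeed, make two such circles agree near $d$, so that they become arcs from $\partial\Sigma'$ to $D$. Slide $D$ back along the first arc almost to $\partial\Sigma'$, and then out along the second. This push carries the first arc to the second.

The circle $c$ is odd by (iii). Let $c'$ be any odd circle dual to $d$. By (i) and (ii), $c'=\gamma T_d^k(c)$ with $\gamma\in\Gamma$ and $k\in\{0,1\}$. Parity forces $k=0$. So $c'\in\Gamma c$ and $T_{c'}\in\Gamma$.

By Corollary 3, $\Gamma$ is transitive on sided even circles. Every odd circle is dual to an even one, so it lies in $\Gamma c$, and its twist lies in $\Gamma$.

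By (i) and (ii), $\Gamma$ contains $\Pi(d)\cap\mathrm{Mod}[q]$. By conjugation the same holds for every sided even circle. Thus $\Gamma$ contains all the generators in Lemma 4. ∎

### 2.3. How to check (i) and (ii)

Fix $\Gamma\le\mathrm{Mod}[q]$ and a sided even circle $d$. Put $K=\mathrm{Push}^{-1}(\Gamma)$. This subgroup of $\pi_1(U\Sigma')$ is invariant under every twist in $\Gamma$ about a circle disjoint from $d$. Condition (i) says exactly that $K$ maps onto $\pi_1(\Sigma')$.

**Lemma 6.** *Let $a_0,\dots,a_{2g-2}$ be circles disjoint from $d$ whose twists lie in $\Gamma$. Suppose that:*

* *the circles $a_1,\dots,a_{2g-2}$ pairwise cross at most once, and their intersection graph is a tree with a perfect matching;*
* *the circles $a_0,a_1,d$ bound a pair of pants on the chosen side of $d$, and some arc $\tau$ in it joins $d$ to $a_1$ and misses $a_2,\dots,a_{2g-2}$.*

*Then (i) holds.*

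*Proof.* Extend $\tau$ to a base point in $D$, and let $H$ be the image of $K$ in $\pi_1(\Sigma')$. Put $N_j=\tau\cup a_1\cup\dots\cup a_j$. Number the circles so that $a_j$ meets $N_{j-1}$ in exactly one point for each $j\ge2$. We claim that $\pi_1(N_j)$ maps into $H$.

For $j=1$ this holds because $T_{a_1}T_{a_0}^{-1}\in\Gamma$ is the push along $(\tau a_1\tau^{-1})^{\pm1}$.

For $j\ge2$, the point $a_j\cap N_{j-1}$ lies on a circle of $N_{j-1}$. So some based loop $\gamma=\gamma_1\gamma_2$ in $N_{j-1}$ crosses $a_j$ exactly once, at the end of $\gamma_1$. Then $H$ contains
$$T_{a_j}(\gamma)\,\gamma^{-1}=\gamma_1a_j^{\pm1}\gamma_1^{-1}.$$
This loop and $\pi_1(N_{j-1})$ generate $\pi_1(N_j)$, which proves the claim.

The adjacency matrix of a tree with a perfect matching has determinant $\pm1$. So a neighbourhood of $a_1\cup\dots\cup a_{2g-2}$ has a nondegenerate mod 2 intersection form of rank $2g-2$. It therefore has genus $g-1$ and one boundary component, and its complement in $\Sigma'$ is a collar of $\partial\Sigma'$. Hence $H=\pi_1(\Sigma')$. ∎

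**Lemma 7.** *Assume (i). Let $R\subset\Sigma\setminus d$ be a compact subsurface whose boundary circles are odd and have their twists in $\Gamma$. Then $T_d^{\chi(R)}\in\Gamma$.*

*Proof.* The subgroup $K$ and the central element $\zeta$ generate $\pi_1(U\Sigma')$. So $K$ is normal, with cyclic quotient generated by $\zeta$. Let $\varphi$ be the induced map from $H_1(U\Sigma';\mathbb Z)$ to this quotient. Write $\vec x$ for the tangent lift of an oriented circle $x$.

Let $b$ be a boundary circle of $R$. The twist $T_b$ preserves $K$ and $\zeta$, so it preserves $\varphi$. Since $b$ is odd, its mod 2 class is neither $0$ nor $[d]$, so it has a dual circle $x$ in $\Sigma'$. Then $T_b(\vec x)=\vec x\pm\vec b$, which gives $\varphi(\vec b)=0$.

By the Poincaré–Hopf theorem, the lifts of the oriented boundary circles of $R$ sum to $\pm\chi(R)\zeta$. Hence $\zeta^{\chi(R)}\in K$. ∎

## 3. A supply of vanishing cycles

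### 3.1. The polygon and its triangulation

Let $\Delta$ be the polygon of $L$. The sections of $L$ are the Laurent polynomials supported in $\Delta$. There are $g$ interior lattice points; call their convex hull $\Delta_a$.

At a vertex $P$ of $\Delta$, the primitive edge vectors $e_1,e_2$ form a basis. Put $\kappa_P=P+e_1+e_2$. Every interior lattice point has the form $w=\kappa_P+ie_1+je_2$ with $i,j\ge0$. If $w\ne\kappa_P$, then $\kappa_P$ lies strictly between $w$ and a point of $[P+e_1,P+e_2]$. So $\kappa_P$ is itself interior.

Consequently, a linear function minimised on $\Delta$ at $P$ is minimised on $\Delta_a$ at $\kappa_P$. Thus the points $\kappa_P$ run through the vertices of $\Delta_a$ in cyclic order, possibly with repetitions.

For a side $E=[P,P']$ of $\Delta$, let $\rho_E$ be the lattice distance to the line of $E$. The interior lattice points with $\rho_E=1$ are those of $[\kappa_P,\kappa_{P'}]$. Put
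$$Q_E=\mathrm{conv}(P,P',\kappa_{P'},\kappa_P).$$
This is a trapezoid or triangle of height one.

The interior monomials form a basis of the sections of $K_X\otimes L$, so the image in Theorem 1 has dimension $\dim\Delta_a$. The degree of $K_X\otimes L$ on the toric divisor of $E$ is the lattice length of $[\kappa_P,\kappa_{P'}]$. These divisors generate the unimodular lattice $\mathrm{Pic}\,X$. So $n$ is the gcd of the lattice lengths of the sides of $\Delta_a$.

Fix a vertex $P_0$ and put $\kappa=\kappa_{P_0}$. We construct heights $\nu$ on $\Delta\cap\mathbb Z^2$ whose lower convex hull gives a unimodular triangulation $\mathcal T$ with two properties.

**(T1)** The cells $\Delta_a$ and $Q_E$ are unions of simplices.

**(T2)** In each of these cells that contains $\kappa$, every primitive segment on a ray from $\kappa$ is an edge.

Start with heights $1$ on $\partial\Delta$ and $0$ inside. The supporting affine functions $0$ and $1-\rho_E$ cut out the cells in (T1).

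Next add a small multiple of the convex function $\|u-\kappa\|$, which subdivides each cell. For a unit vector $e$ we have $\|u-\kappa\|\ge\langle u-\kappa,e\rangle$, with equality exactly on a ray. So the lattice points of a cell on such a ray span a face.

Finally add a much smaller multiple of $\|u\|^2$, and perturb generically. This gives a triangulation in which every lattice point is a vertex. It is unimodular and satisfies (T1) and (T2).

### 3.2. The patchworked curve

Consider $F=\sum_u\lambda_uz^u$, where $\lambda_u=\varepsilon_ut^{\nu(u)}$, $|\varepsilon_u|=1$, and $t>0$ is small and fixed. Patchworking [Vi, M] says that $F$ defines a smooth member of $|L|$ for every $\varepsilon$. This curve is glued, following $\mathcal T$, from:

* a pair of pants for each triangle;
* an annulus, with core $\delta_\sigma$, for each interior edge $\sigma$;
* a disc for each boundary edge.

On each piece, the terms indexed by the vertices of the corresponding simplex dominate. The piece is a small perturbation of part of the curve that these terms define. Write $T_\sigma$ for the twist about $\delta_\sigma$.

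**Multitwists.** Extend a function $h:\Delta\cap\mathbb Z^2\to\mathbb Z$ affinely over each triangle. Across an interior edge $\sigma$, its gradient jumps by an integer $m_\sigma(h)$ times the primitive normal. Then
$$M_h=\prod_\sigma T_\sigma^{m_\sigma(h)}\in\Gamma .\tag{2}$$

This is well known (compare [Y]), and the computation is short. Consider the loop $\lambda_u\mapsto e^{i\theta h(u)}\lambda_u$. Along it, the three dominant terms identify each pair of pants with a fixed part of the line $Z_0+Z_1+Z_2=0$ in $\mathbb{CP}^2$. So the monodromy is supported in the annuli.

Choose coordinates in which $\sigma=[(0,0),(1,0)]$ has opposite vertices $(0,1)$ and $(k,-1)$. On its annulus, $x\approx-\lambda_{00}/\lambda_{10}$. The adjacent pants parametrise the two ends of the annulus by the arguments of $Y=\lambda_{01}y/\lambda_{00}$ and $Y'=\lambda_{k,-1}x^ky^{-1}/\lambda_{00}$. We have
$$YY'\approx\pm\lambda_{01}\lambda_{k,-1}\lambda_{00}^{k-2}\lambda_{10}^{-k}.$$
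So the number of turns of one end relative to the other is
$$h(0,1)+h(k,-1)+(k-2)h(0,0)-kh(1,0)=m_\sigma(h).$$
This proves (2).

**Ovals.** From now on, $C$ is the curve with Harnack's signs $\varepsilon_u=(-1)^{\omega(u)}$, where $\omega(i,j)=ij+i+j\bmod2$. The choice of base curve does not affect Theorem 1. Note that $\omega$ vanishes only on $2\mathbb Z^2$, and that $\omega(u-v)=\omega(u)+\omega(v)+\det(u,v)$ mod 2.

Let $v$ be an interior lattice point. Take the real quadrant in which $z^u$ has sign $(-1)^{\det(u,v)}$. If $u$ is a neighbour of $v$ in $\mathcal T$, then $u-v$ is primitive, so the terms of $u$ and $v$ have opposite signs in this quadrant.

Keep only the terms of $v$ and its neighbours. In logarithmic coordinates $\xi$ on the quadrant, the equation becomes
$$W(\xi):=\sum_{u\sim v}|\lambda_u|\,e^{\langle u-v,\xi\rangle}=|\lambda_v|.\tag{3}$$
The function $W$ is proper with positive definite Hessian. So (3) is a circle, following the boundary of the region where the term of $v$ dominates. On this circle the omitted terms are smaller than the term of $v$ by a positive power of $t$. Hence $C$ has a nearby real oval $A_v$, which runs once through the pants around $v$.

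The ovals are distinct components of the real locus of $C$. We therefore have the following intersection pattern.

> The $A_v$ are pairwise disjoint, and so are the $\delta_\sigma$. The circle $A_v$ crosses $\delta_\sigma$ once if $v\in\sigma$, and misses it otherwise.

In particular, all these circles are nonseparating.

### 3.3. Two degenerations and a propagation rule

Call an interior edge $\sigma$ *vanishing* if $\delta_\sigma$ is a vanishing cycle.

**Lemma 8.** *Every $A_v$ is a vanishing cycle, and every edge $[P,\kappa_P]$ is vanishing.*

*Proof.* It suffices to find a path in $|L|$ along which the circle stays in the smooth part of the curve until it shrinks to a node $p$. Singularities away from the circle do no harm. Indeed, the members with a node near $p$ form a local hypersurface in the discriminant, so the general one has no other singularity. Perturb the path so that it ends at such a member and otherwise avoids the discriminant. The circle persists, and the final curve is irreducible because the circle is nonseparating.

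For $A_v$, scale the terms omitted in (3) down to zero. Then lower $|\lambda_v|$ to $\min W$. The oval shrinks to the nondegenerate critical point of $W$, which is a node.

For $[P,\kappa_P]$, use the chart $\mathbb C^2$ at $P$. The two dominant terms are $\lambda+\lambda'xy$. Scale the other terms down to zero. The circle becomes a core of the annulus $\lambda+\lambda'xy=0$, so it is isotopic to the circle $|x|=|y|$ in this annulus. Now let $\lambda\to0$. ∎

**Lemma 9.** *Let $\sigma,\sigma_1,\dots,\sigma_r$ be distinct edges at an interior lattice point $v$, regarded as vectors pointing away from $v$. If the $\sigma_i$ are vanishing and $\sigma=\sum k_i\sigma_i$ with $k_i\in\mathbb Z$, then $\sigma$ is vanishing.*

*Proof.* Prescribe the gradient jump $1$ across $\sigma$, the jump $-k_i$ across $\sigma_i$, and $0$ across the other edges at $v$. The relation says that the total jump around $v$ is zero. So an integer function $h$ on the star of $v$ has these jumps. Extend it arbitrarily to $\Delta\cap\mathbb Z^2$.

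By (2), $M=M_h\prod T_{\sigma_i}^{k_i}$ lies in $\Gamma$. It equals $T_\sigma$ times twists about circles disjoint from $A_v$. By (1), $\delta_\sigma=T_{A_v}M(A_v)$. Thus $\delta_\sigma$ lies in the $\Gamma$-orbit of the vanishing cycle $A_v$. ∎

**Corollary 10.** *The following edges are vanishing: all edges at each $\kappa_P$, all edges in the segments $[\kappa_P,\kappa_{P'}]$ for consecutive vertices $P,P'$, and all edges in $\Delta_a$ that lie on rays from $\kappa$.*

*Proof.* Lemma 9 has two special cases at an interior lattice point. An edge that continues a vanishing edge in a straight line is vanishing. If two vanishing edges form a basis, then all edges at the point are vanishing.

By (T1) and (T2), $\mathcal T$ contains the triangle $(\kappa,P_0,P_0+e_1)$. One boundary circle of its pants is capped by a disc, so the other two are isotopic. By Lemma 8, both $[\kappa,P_0]$ and $[\kappa,P_0+e_1]$ are then vanishing. They form a basis, so all edges at $\kappa$ are vanishing. Straight continuation handles the rays.

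Now go round $\Delta$. Suppose all edges at $\kappa_P$ are vanishing, and the next vertex $P'$ has $\kappa_{P'}\ne\kappa_P$. Straight continuation handles $[\kappa_P,\kappa_{P'}]$. The last edge of this segment and $[\kappa_{P'},P']$ form a basis. So all edges at $\kappa_{P'}$ are vanishing. ∎

## 4. Proof of Theorem 1

### Parts (b) and (c)

By adjunction, $\mathcal S^{\otimes n/2}$ restricts to a continuously varying square root of the canonical bundle on the smooth members of $|L|$. Hence $\Gamma\le\mathrm{Mod}[q]$, and every vanishing cycle is odd.

**The circle $d$.** Let $s$ be a side of $\Delta_a$ ending at $\kappa$, and let $v$ be the lattice point of $s$ next to $\kappa$. Since $s$ has even length, $v$ is not a vertex of $\Delta_a$. Let $(o,\kappa,v)$ be the triangle of $\mathcal T$ on $[\kappa,v]$ that lies outside $\Delta_a$, so that $o\in\partial\Delta$. Its pants are bounded by
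$$a_0=\delta_{[\kappa,v]},\qquad a_1=\delta_{[o,\kappa]},\qquad d=\delta_{[o,v]}.$$
The first two are vanishing cycles, so they are odd and $d$ is even. Choose the side of $d$ that faces these pants. Condition (iii) of Proposition 5 holds with $c=A_v$.

**Condition (i).** By Corollary 10, every interior lattice point $w\ne v$ is joined to $\kappa$ by vanishing edges in $\Delta_a$ that avoid $v$. If $w\notin s$, follow the ray from $\kappa$. If $w\in s$, go the other way round $\partial\Delta_a$. Choose a spanning tree $\Theta$ of such edges on these $g-1$ points, rooted at $\kappa$.

Consider the $2g-2$ vanishing cycles
$$a_1,\qquad A_w\ \ (w\ne v),\qquad \delta_\sigma\ \ (\sigma\in\Theta).$$
They miss $d$, and their intersection graph is a tree. It has a perfect matching: match $A_\kappa$ with $a_1$, and every other $A_w$ with the circle of the edge from $w$ towards the root.

Of these circles, only $A_\kappa$ enters the interior of the pants. It does so in one arc from $a_0$ to $a_1$, which does not separate $d$ from $a_1$. So Lemma 6 gives (i).

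**The power $T_d^n$.** Let $s'\ne s$ be a side of $\Delta_a$, of lattice length $l$. It is a side of a trapezoid $Q_E$. Let $l'$ be the lattice length of $E$, and let $R$ be the part of $C$ corresponding to $Q_E$.

The surface $R$ is made of $l+l'$ pairs of pants, $l'$ discs and some annuli, so $\chi(R)=-l$. It misses $d$ because $v\notin Q_E$. Its boundary circles are vanishing cycles by Corollary 10. Lemma 7 gives $T_d^l\in\Gamma$.

The side vectors of $\Delta_a$ sum to zero, so the lengths of the sides other than $s$ already have gcd $n$. Hence $T_d^n\in\Gamma$.

**Proof of (c).** If $n=2$, all hypotheses of Proposition 5 hold. So $\Gamma=\mathrm{Mod}[q]$, and every odd circle lies in the $\Gamma$-orbit of the vanishing cycle $A_v$. Separating circles have $q=0$, so the vanishing cycles are exactly the circles with $q=1$.

**Proof of (b).** Let $\hat\Gamma\le\mathrm{Mod}[q]$ be the full preimage of the image of $\Gamma$ in $\mathrm{Sp}(H_1(C;\mathbb Z))$. It inherits (i) and (iii) from $\Gamma$.

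A neighbourhood of the chain $a_0,A_\kappa,a_1$ is bounded by $d$ and a homologous circle $d'$. The chain relation gives
$$T_dT_{d'}=(T_{a_0}T_{A_\kappa}T_{a_1})^4\in\Gamma .$$
This element acts on homology as $T_d^2$, so $T_d^2\in\hat\Gamma$. By Proposition 5, $\hat\Gamma=\mathrm{Mod}[q]$. Since $\mathrm{Mod}(C)\to\mathrm{Sp}(H_1(C;\mathbb Z))$ is onto, (b) follows. ∎

### Part (a)

Now $\Delta_a$ is a segment with lattice points $v_1,\dots,v_g$, where $g\ge2$. As $P$ goes round $\Delta$, the point $\kappa_P$ changes at least twice. So $\Delta$ has two sides parallel to $\Delta_a$, each at lattice distance one from it.

In suitable coordinates, then, $\Delta\subset\mathbb R\times[0,2]$, and every section of $L$ has degree at most 2 in $y$. The function $x$ makes every smooth member hyperelliptic. The hyperelliptic involution varies continuously, so $\Gamma$ centralises $\iota$.

Write $v_1=\kappa_P$ and $v_g=\kappa_{P'}$. By Lemma 8 and Corollary 10,
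$$\delta_{[P,v_1]},\ A_{v_1},\ \delta_{[v_1,v_2]},\ \dots,\ A_{v_g},\ \delta_{[v_g,P']}$$
is a chain of $2g+1$ vanishing cycles. By the Birman–Hilden theorem [FM, §9.4], the twists about such a chain generate the centraliser of some hyperelliptic involution $j$.

In particular $j\in\Gamma$, so $j$ commutes with $\iota$. Then $\iota j$ has finite order and acts trivially on homology, so $j=\iota$. Thus $\Gamma$ is the centraliser of $\iota$.

A vanishing cycle is $\iota$-invariant, because its twist commutes with $\iota$. Conversely, represent an invariant nonseparating circle by its hyperbolic geodesic. The involution preserves this geodesic, and reverses it because $\iota$ acts as $-1$ on homology. So the geodesic covers an embedded arc between two branch points of $C/\iota$.

Any two such arcs are related by an orientation-preserving homeomorphism of the sphere that permutes the branch points. This homeomorphism lifts to an element of the centraliser $\Gamma$. So every invariant nonseparating circle lies in the $\Gamma$-orbit of $A_{v_1}$, and is a vanishing cycle. ∎

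## 5. Generation by odd twists

The auxiliary Theorem 5 of [CL2] says that odd twists generate $\mathrm{Mod}[q]$ for $g\ge5$. We did not need it, but it follows from Lemma 4 in the known range $g\ge3$ [Ha, Bi]. We use the lantern trick of [Bi].

Let even circles $x,y,z$ bound a pair of pants. Its complement is connected of genus $g-2\ge1$, so it contains an odd circle $e$. Let $e'$ be a band sum of $z$ and $e$ in this complement. Then $x,y,e,e'$ bound a four-holed sphere, and the lantern relation [FM, §5.1] reads
$$T_zT_uT_w=T_xT_yT_eT_{e'}.$$
Here $u,w$ have classes $[x]+[e]$ and $[y]+[e]$ in some order. So $e,e',u,w$ are odd, and the pants map $T_xT_yT_z^{-1}$ lies in the group generated by odd twists. By symmetry so does $T_xT_zT_y^{-1}$, and hence so does their product $T_x^2$.

Finally, every even circle $x$ lies on the boundary of such a pair of pants. Indeed, the complement of a one-holed torus containing $x$ has genus at least 2. It therefore contains an even circle $y$, and we take $z$ to be a band sum of $x$ and $y$. So odd twists generate all the generators in Lemma 4.
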